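\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{example*}{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}

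\begin{document}

\title{LINEARIZATION OF COMPLEX DULAC GERMS WITHOUT HYPERBOLICITY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every complex Dulac germ $\zeta+\beta+o(1)$ with $\beta\neq0$ is
linearizable by a complex Dulac germ. This was known for $\Re(\beta)\neq0$. We
settle the case $\Re(\beta)=0$, in which the multiplier has modulus one, and
show that no arithmetic condition is needed. We describe all the linearizing
coordinates. Their exponents require at most one new generator, $2\pi/|\beta|$,
and we determine exactly when this generator can be dispensed with.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A germ $F(z)=\lambda z+o(z)$, $\lambda\neq0$, is \emph{linearizable} if
Schr\"oder's equation $\Psi\circ F=\lambda\Psi$ has a solution tangent to the
identity. When $F$ is holomorphic at the origin, the answer depends on the
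multiplier $\lambda$. For $|\lambda|\neq1$, a solution exists by Koenigs'
theorem \cite{Koenigs}. If $\lambda$ is a root of unity, there is none unless
$F$ has finite order. If $\lambda=\ee^{2\pi\ii\theta}$ with $\theta$ irrational,
one meets small divisors. After the work of Cremer \cite{Cremer} and Siegel
\cite{Siegel}, it was shown by Brjuno \cite{Brjuno} and Yoccoz \cite{Yoccoz}
that all the germs with this multiplier are linearizable if and only if $\theta$
is a Brjuno number.

The same question arises for \emph{Dulac germs}. This class contains the corner
maps of hyperbolic saddles and the return maps of hyperbolic polycycles
\cite{Ilyashenko,IY}. In the chart $\zeta=-\log z$, a complex Dulac germ is
holomorphic on a standard quadratic domain, where it has an asymptotic expansion
\[
f(\zeta)\sim\alpha\zeta+\beta+\sum_{\gamma>0}P_\gamma(\zeta)\ee^{-\gamma\zeta},
\qquad\alpha>0,\ \beta\in\C,\ P_\gamma\in\C[\zeta].
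\]
For $\alpha=1$ the multiplier is $\ee^{-\beta}$, and Schr\"oder's equation
becomes $\varphi\circ f=\varphi+\beta$.

Peran, Resman, Rolin and Servi \cite[Theorem B]{PRRS} solved this equation in
the class of Dulac germs when $f$ is \emph{hyperbolic}, that is, when $\alpha=1$
and $\Re(\beta)\neq0$. Peran \cite{Peran} then proved the analogue of
B\"ottcher's theorem, for $\alpha\neq1$. \emph{Parabolic} germs ($\alpha=1$,
$\beta=0$, $f\neq\id$) cannot be conjugated to their affine part. Their Fatou
coordinates and moduli are studied in \cite{MRRZ,MardesicResman}. There remain
the germs with $\alpha=1$ and $\beta\in\ii\R\setminus\{0\}$, which we call
\emph{neutral}. Their orbits move vertically and leave the domain, so the
Koenigs sequence used in \cite{PRRS} is not available. Moreover, the formal
equation has resonances and small divisors.

Our main result (Theorem B, Section~\ref{sec:main}) is that hyperbolicity can be
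dropped: \emph{every complex Dulac germ $\zeta+\beta+o(1)$ with $\beta\neq0$ is
linearizable by a complex Dulac germ}. No condition is imposed on $\beta$ or on
the exponents of $f$. This completes the solution of the linearization problem
in the group of Dulac germs.

Two features distinguish the neutral case. First, the linearizations of $f$ form
a family parametrized by the convergent power series without constant term.
Secondly, their expansions may involve the exponent $\omega=2\pi/|\beta|$, even
if it does not occur in $f$. Theorem C says exactly when this can be avoided. It
shows in particular that the literal analogue of Siegel's theorem is false. For
\emph{every} irrational $\theta$, there are Dulac germs
$\zeta+2\pi\ii\theta+o(1)$ with integer exponents whose unique formal
linearization with integer exponents is not the expansion of any Dulac germ.

The closest earlier results on multipliers of modulus one concern germs which
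are holomorphic in $z$. \'Ecalle \cite{Ecalle} showed that resonances and small
denominators of such local objects can be compensated by ramified changes of
coordinates on spiraling domains. Also, by Martinet--Ramis \cite{MartinetRamis}
and P\'erez-Marco--Yoccoz \cite{PMY}, a holomorphic germ with $|\lambda|=1$ is
the holonomy of a saddle, and the corner map of this saddle conjugates a lift of
the germ to a translation. Panazzolo, Resman and Teyssier \cite{PRT} use this
fact in their description of mildly ramified Dulac germs. So, for lifts of
holomorphic germs, the existence part of Theorem B is essentially known. That
argument needs $f$ to be a holonomy, and does not apply to general Dulac germs.
In another direction, \cite{GGL} and \cite{GP} give sufficient conditions for
the convergence of formal solutions of algebraic $q$-difference equations:
generalized power series in the presence of small divisors in \cite{GGL}, and
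Dulac series with $|q|>1$ in \cite{GP}. To our knowledge, the linearization of
general neutral Dulac germs has not been obtained before.

The proof has two parts. In Section~\ref{sec:analytic} we linearize holomorphic
maps $\zeta+\beta+o(1)$, $\beta\in\ii\R\setminus\{0\}$, whose remainder has an
integrable majorant (Theorem A). The idea of gluing the sides of a half-strip by
the map and uniformizing the result comes from the renormalization of
holomorphic germs \cite{Yoccoz,Shishikura}. In Section~\ref{sec:dulac} we prove
that the resulting coordinate is a Dulac germ. As in \cite{PRRS}, we compare it
with partial linearizations. Here, however, these cannot be taken from a formal
solution chosen in advance, because the coefficients of $\ee^{-k\omega\zeta}$
are not determined formally. We obtain them from the analytic solution, one at a
time, by a Cauchy integral. Theorem C is proved in Section~\ref{sec:exponents}.

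\section{Notation and main results}\label{sec:main}

\subsection{Definitions and notation}

We work in the logarithmic chart and always write $\zeta=x+\ii y$. The symbols
$O$ and $o$ refer to $x\to+\infty$ and are uniform on the set under
consideration. We put $\N=\{1,2,\dots\}$, and $\C\{q\}$ is the ring of
convergent power series.

A \emph{monotone domain} is a set
\[
D=\{\zeta:\ x>R_0,\ |y|<H(x)\},
\]
where $R_0>0$ and $H:(R_0,+\infty)\to(0,+\infty]$ is continuous, nondecreasing
and tends to $+\infty$. It contains \emph{half-strips} $\{x>R,\ |y|<L\}$ of
every width. It is \emph{subexponential} if $H(x)=O(\ee^{\eta x})$ for all
$\eta>0$. The sets $D_R:=D\cap\{x>R\}$ are the \emph{germs} of $D$. Holomorphic
functions on monotone domains are identified if they agree for large real
$\zeta$. For $a\geq0$, let
\[
D^{[a]}:=\{\zeta:\ x>R_0+a,\ |y|+a<H(x-a)\},\qquad D^{[a]}_R:=(D^{[a]})_R .
\]
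If $\zeta\in D^{[a+b]}$, then $D^{[a]}$ contains the closed disc of radius $b$
centered at $\zeta$, and all the points $x+\ii y'$ with $|y'|\leq|y|+b$.

For $C>0$, the \emph{standard quadratic domain} $\cR_C$ is the image of the
right half-plane by $\zeta\mapsto\zeta+C(\zeta+1)^{1/2}$. Computing the image of
the imaginary axis shows that it is the subexponential monotone domain given by
\[
R_0=C,\qquad H(x)=(1+2x/C^2)\sqrt{x^2-C^2}\sim2x^2/C^2 .
\]
Hence, for $a\geq0$, $C'>C$, $R$ large and $C''\geq\max(C',R)$,
\begin{equation}\label{eq:inclusions}
\cR_{C''}\subseteq(\cR_{C'})_R\subseteq\cR_C^{[a]} .
\end{equation}

A \emph{semigroup of exponents} is a nonempty subsemigroup $\Gamma$ of
$(\R_{>0},+)$ which has finitely many elements in each bounded interval. Let
$\cP_\Gamma$ be the set of finite sums
$\sum_{\gamma\in\Gamma}Q_\gamma(\zeta)\ee^{-\gamma\zeta}$ with
$Q_\gamma\in\C[\zeta]$. For a subexponential domain $D$, let $\cA_\Gamma(D)$ be
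the set of functions $v$, holomorphic on a germ of $D$, with the following
property: for every $\nu>0$ there is $p\in\cP_\Gamma$ such that
$v-p=O(\ee^{-\nu x})$ on $D$. The terms of $p$ with $\gamma<\nu$ are determined
by $v$, so $v$ has a well-defined expansion
$\sum Q_\gamma(\zeta)\ee^{-\gamma\zeta}$. Its \emph{exponents} are the $\gamma$
with $Q_\gamma\neq0$, and its \emph{leading term} is the one with the least
exponent.

\begin{defn}
A \emph{complex Dulac germ on $\cR_C$ with exponents in $\Gamma$} is a germ
$f=\alpha\zeta+\beta+g$, where $\alpha>0$, $\beta\in\C$ and
$g\in\cA_\Gamma(\cR_C)$. Its \emph{affine part} is $\alpha\zeta+\beta$. It is
\emph{real} if it takes real values for large real $\zeta$.
\end{defn}

This is the definition used in \cite{Peran,PRT}. In \cite{PRRS}, $\Gamma$ is in
addition finitely generated. Complex Dulac germs form a group $\cD$ under
composition, the affine part is a morphism onto the subgroup of maps
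$\alpha\zeta+\beta$, and a Dulac germ is determined by its expansion; see
\cite[Section 24]{IY} and \cite{PRT}.

\begin{defn}
Let $f=\zeta+\beta+o(1)$ on a monotone domain. A \emph{linearization} of $f$ is
a function $\varphi$, holomorphic and equal to $\zeta+o(1)$ on some monotone
domain, such that
\begin{equation}\label{eq:abel}
\varphi\circ f=\varphi+\beta .
\end{equation}
\end{defn}

It is enough to require \eqref{eq:abel} for large real $\zeta$. By analytic
continuation, it then holds on half-strips of every width.

For $\beta\in\ii\R\setminus\{0\}$ we put
\[
\omega:=2\pi/|\beta|,
\]
and we denote by $\Gamma_\omega$ the semigroup generated by $\Gamma$ and
$\omega$. It is a semigroup of exponents, finitely generated if $\Gamma$ is.
Note that $\ee^{\mu\beta}=1$, for real $\mu$, exactly when $\mu\in\omega\Z$.
Finally, $\bar f(\zeta):=\overline{f(\bar\zeta)}$.

\subsection{The main result: Theorem B}

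\begin{thmB}[Linearization of complex Dulac germs]
Let $f=\zeta+\beta+o(1)$, $\beta\in\C\setminus\{0\}$, be a complex Dulac germ on
$\cR_C$ with exponents in $\Gamma$. Then $f$ has a linearization $\varphi$ which
is a complex Dulac germ. If $\Re(\beta)=0$, then moreover:
\begin{enumerate}[(i),font=\textup]
\item the linearizations of $f$ are exactly the germs
$\varphi+\sigma(\ee^{-\omega\varphi})$ with $\sigma\in q\C\{q\}$;
\item each of them is a complex Dulac germ on $\cR_{C'}$, for every $C'>C$, with
exponents in $\Gamma_\omega$;
\item one of them is real if and only if $\bar f=f^{-1}$.
\end{enumerate}
\end{thmB}

In particular, $f$ embeds in the flow of Dulac germs
$\varphi^{-1}(\varphi+t\beta)$, $t\in\C$. Theorem B does not contradict the
existence of nonlinearizable holomorphic germs, since $\varphi$ need not commute
with $\zeta\mapsto\zeta+2\pi\ii$.

\subsection{Sharpness and consequences}

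The next result shows that the new generator $\omega$ is needed in general.

\begin{thmC}[Exponents of the linearizations]
Let $\beta\in\ii\R\setminus\{0\}$ and let $\Gamma$ be a semigroup of exponents.
The following are equivalent:
\begin{enumerate}[(a),font=\textup]
\item every complex Dulac germ $\zeta+\beta+o(1)$ with exponents in $\Gamma$ has
a linearization with exponents in $\Gamma$;
\item $k\omega\in\Gamma$ for all sufficiently large integers $k$.
\end{enumerate}
If \textup{(b)} fails and $\gamma\in\Gamma$, then at most countably many of the
germs
\begin{equation}\label{eq:family}
f_{\mathbf a}(\zeta)=\zeta+\beta+\sum_{n\geq1}a_n\zeta^n\ee^{-n\gamma\zeta},
\qquad\mathbf a=(a_n)\in\{0,1\}^{\N},
\end{equation}
have a linearization with exponents in $\Gamma$.
\end{thmC}

\begin{rem}
For $\Gamma=\N$ and $\beta=2\pi\ii\theta$, condition (b) means that $1/\theta$
is an integer. If $\theta$ is irrational, \eqref{eq:abel} has a unique formal
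solution $\zeta+\sum_{n\geq1}Q_n(\zeta)\ee^{-n\zeta}$, because the operators
$\Delta_n$ of Lemma~\ref{lem:calculus} are bijective. A Dulac germ with this
expansion would be a linearization, since Dulac germs are determined by their
expansions. So, for all but countably many $f_{\mathbf a}$, there is no such
germ, whatever the Diophantine properties of $\theta$.
\end{rem}

We prove three consequences of Theorem B in Subsection~\ref{subsec:cor}. The
first one also uses \cite{Peran}.

\begin{cor}\label{cor:conj}
A complex Dulac germ is conjugate in $\cD$ to its affine part if and only if it
is not parabolic. The neutral germs form exactly two conjugacy classes, those of
$\zeta+\ii$ and $\zeta-\ii$.
\end{cor}

The second concerns the \emph{variation operator}
$\mathrm{var}(d)=\tau^{-1}\circ d^{-1}\circ\tau\circ d$ of \cite{PRT}, where
$\tau(\zeta)=\zeta+2\pi\ii$.

\begin{cor}\label{cor:var}
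The image of $\mathrm{var}:\cD\to\cD$ is the set of all complex Dulac germs
$\zeta+2\pi\ii t+o(1)$ with real $t>-1$.
\end{cor}

The third shows that small divisors come back for pairs of germs.

\begin{cor}\label{cor:pairs}
Let $\beta_1,\beta_2\in\ii\R\setminus\{0\}$, with $\beta_2/\beta_1$ irrational.
Every pair of commuting complex Dulac germs $f_j=\zeta+\beta_j+o(1)$, $j=1,2$,
has a common linearization if and only if $\beta_2/\beta_1$ is a Brjuno number.
\end{cor}

\section{Analytic linearization}\label{sec:analytic}

In this section no asymptotic expansion is assumed. We fix
$\beta\in\ii\R\setminus\{0\}$, a monotone domain $D$, and a holomorphic map
$f=\zeta+\beta+g$ on $D$ such that
\begin{equation}\label{eq:dini}
|g(\zeta)|\leq M(|\zeta|),\quad\text{where $M:\R_{>0}\to\R_{>0}$ is
nonincreasing and }\int_1^{\infty}M<\infty .
\end{equation}
A real dilation of $\zeta$, followed if necessary by the replacement of $f$ by
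$\bar f$, reduces all the statements to the case
\[
\beta=\ii,\qquad\omega=2\pi .
\]
We assume this in the lemmas and the proofs of this section.

\subsection{Orbits in monotone domains}

Let $\xi\in D^{[2]}$ have a large real part. The closed disc of radius $1/2$
centered at $\xi-\ii$ lies in $D$, and $|g|\leq M(|\xi|-2)<1/2$ on it. By
Rouch\'e's theorem, $f-\xi$ has exactly one zero in this disc, and this zero is
simple. We denote it by $f^{-1}(\xi)$. It depends holomorphically on $\xi$. By
uniqueness, $f^{-1}(f(\zeta))=\zeta$ if $x$ is large and $f(\zeta)\in D^{[2]}$.
Moreover,
\begin{equation}\label{eq:step}
|f^{\pm1}(\xi)-\xi\mp\ii|\leq M(|\xi|-2).
\end{equation}
Put
\[
\varepsilon(x):=(2x+3)M(x-3)+2\int_{x-3}^{\infty}M .
\]
Since $tM(t)\leq2\int_{t/2}^{t}M$, we have $\varepsilon(x)\to0$.

\begin{lem}\label{lem:orbits}
Let $R$ be large, let $\zeta\in D_R^{[5]}$, and let $j\in\Z$ satisfy
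$|y+j|\leq|y|+2$. Then $f^{\circ j}(\zeta)$ is defined, and
\[
|f^{\circ j}(\zeta)-\zeta-\ii j|\leq\varepsilon(x)<1/20 .
\]
\end{lem}

\begin{proof}
We have $|\zeta+\ii m|\geq\max(x,|y+m|)$, and at most $2x+1$ integers $m$ satisfy
$|y+m|\leq x$. Comparing the other terms with an integral gives
\[
\sum_{m\in\Z}M(|\zeta+\ii m|-3)\leq\varepsilon(x).
\]
For $l$ between $0$ and $j$ we have $|y+l|\leq|y|+2$. So the unit disc centered
at $\zeta+\ii l$ lies in $D^{[2]}$. If $f^{\circ l}(\zeta)$ is in this disc, then
the next iterate is defined, and by \eqref{eq:step} the error increases by at
most $M(|\zeta+\ii l|-3)$. The lemma follows by induction.
\end{proof}

\subsection{Linearization on a half-strip}

We use two classical theorems; see \cite[Chapter V]{LV}. Let $\tilde\mu$ be a
measurable function on $\C$ with $\|\tilde\mu\|_\infty<1$. By the
\emph{measurable Riemann mapping theorem}, it is the Beltrami coefficient of a
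quasiconformal homeomorphism $\Psi$ of $\C$ with $\Psi(0)=0$. By the
\emph{Teichm\"uller--Wittich--Belinskii theorem}, if $|\tilde\mu(q)|/|q|^{2}$ is
integrable near $0$ with respect to area, then $\Psi(q)/q$ has a finite nonzero
limit at $0$.

\begin{lem}\label{lem:strip}
For some $R_1$, there is a holomorphic function $\varphi_0=\zeta+o(1)$ on
$S=\{x>R_1,\ -1/5<y<6/5\}$ such that
\[
\varphi_0(f(\zeta))=\varphi_0(\zeta)+\ii\qquad\text{for }x>R_1+1,\ |y|<1/6 .
\]
\end{lem}

\begin{proof}
Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1/3]$ and to $0$ on
$[2/3,+\infty)$. On the convex set $\Sigma=\{x>\rho,\ -1<y<2\}$, put
\[
A(\zeta):=\zeta+\chi(y)g(\zeta).
\]
There $|g|\leq M(x)$ and, by Cauchy's estimate, $|g'|\leq M(x-1)$. Take $\rho$ so
large that $|g|\leq1/100$ and that the differential of $A-\id$ has norm at most
$1/100$ on $\Sigma$. Then $A$ is an orientation-preserving diffeomorphism onto
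its image, and this image contains
\[
\Sigma':=\{w:\ \Re w>\rho+1,\ -1/4<\Im w<5/4\}.
\]

Let $\mu$ be the Beltrami coefficient of $A^{-1}$ on $\Sigma'$. Since
$\bar\partial A=\frac{\ii}{2}\chi'(y)g$, we have $\|\mu\|_\infty<1$ and
$|\mu(w)|\leq cM(\Re w-1)$ for a constant $c$. Moreover, $\mu$ vanishes for
$|\Im w|<1/4$ and for $|\Im w-1|<1/4$. Hence it extends to an $\ii$-periodic
function on $\{\Re w>\rho+1\}$, which we extend by $0$ to $\C$.

Put $q=\ee^{-2\pi w}$ and $\tilde\mu(q):=\mu(w)\,q/\bar q$. Then
\[
\iint_{\C}\frac{|\tilde\mu(q)|}{|q|^2}=4\pi^2\iint_{0\leq\Im w<1}|\mu(w)|
\leq4\pi^2c\int_\rho^\infty M<\infty .
\]
So we may choose the corresponding map $\Psi$ with $\Psi(q)/q\to1$ as $q\to0$.
The function $\Psi(q)/q$ is continuous and nowhere zero on $\C$. Let $\ell$ be
its continuous logarithm with $\ell(0)=0$, and put
\[
\Phi(w):=w-\tfrac1{2\pi}\,\ell(\ee^{-2\pi w}).
\]
Then $\ee^{-2\pi\Phi(w)}=\Psi(\ee^{-2\pi w})$, so $\Phi$ is locally
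quasiconformal with Beltrami coefficient $\mu$. Also $\Phi(w+\ii)=\Phi(w)+\ii$
and $\Phi(w)=w+o(1)$.

Let $R_1=\rho+2$, so that $A(S)\subseteq\Sigma'$. The maps $\Phi$ and $A^{-1}$
have the same Beltrami coefficient on $\Sigma'$. Therefore
$\varphi_0:=\Phi\circ A$ is holomorphic on $S$, and $\varphi_0=\zeta+o(1)$. If
$x>R_1+1$ and $|y|<1/6$, then $f(\zeta)\in S$ and $\Im f(\zeta)>2/3$. Thus
$A(f(\zeta))=f(\zeta)=A(\zeta)+\ii$, and it remains to apply $\Phi$.
\end{proof}

\subsection{Linearization of neutral holomorphic maps: Theorem A}

The following is the counterpart, for neutral maps, of \cite[Theorem A]{PRRS}.

\begin{thmA}
Let $\beta\in\ii\R\setminus\{0\}$, and let $f=\zeta+\beta+g$ be holomorphic on a
monotone domain $D$, with $g$ satisfying \eqref{eq:dini}. Then:
\begin{enumerate}[(i),font=\textup]
\item \emph{(Existence)} For $R$ large, there is a holomorphic function
$\varphi=\zeta+o(1)$ on $D_R^{[5|\beta|]}$ such that
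$\varphi(f(\zeta))=\varphi(\zeta)+\beta$ whenever $\zeta$ and $f(\zeta)$ lie in
this domain.
\item \emph{(All solutions)} If $\varphi$ is any linearization of $f$, then
$\sigma\mapsto\varphi+\sigma(\ee^{-\omega\varphi})$ is a bijection from
$q\C\{q\}$ onto the set of linearizations of $f$.
\end{enumerate}
\end{thmA}

The next two examples, in which $\beta=\ii$, show that the hypothesis is sharp.

\begin{example*}[1]
Let $\boldsymbol L_k=\log^{\circ k}\zeta$. Theorem A applies on a right
half-plane to
$g=(\zeta\boldsymbol L_1\cdots\boldsymbol L_{k-1}\boldsymbol L_k^{1+\eta})^{-1}$
for every $\eta>0$. For $\eta=0$ there is no linearization. More generally,
suppose that $g=o(1)$ is positive on the real axis and that $\zeta+u$ is a
linearization. Since $u'=o(1)$ on half-strips, \eqref{eq:abel} gives
$u(x+\ii)-u(x)=-g(x)(1+o(1))$. By Cauchy's theorem,
\[
\int_{x_0}^{T}\big(u(x+\ii)-u(x)\big)\,dx
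=\int_T^{T+\ii}u\,d\zeta-\int_{x_0}^{x_0+\ii}u\,d\zeta ,
\]
which is bounded as $T\to+\infty$. Hence $\int^\infty g(x)\,dx<\infty$.
\end{example*}

\begin{example*}[2]
If $g=O(\ee^{-\gamma x})$ on the exponential domain $\{|y|<\ee^{\delta x}\}$ and
$0<\delta<\gamma$, then $g=O(|\zeta|^{-\gamma/\delta})$ and Theorem A applies.
One cannot take $\delta=\gamma$. Indeed, let
$g=\frac1{2\pi}\log(1+\ee^{-2\pi\zeta})$, so that $\gamma=2\pi$. Then
\[
f^{\circ n}(x)-x-\ii n=\tfrac1{2\pi}\log(1+n\ee^{-2\pi x}).
\]
For $n=\lfloor c\,\ee^{2\pi x}\rfloor$, with $c>0$, this does not tend to $0$.
So no linearization is equal to $\zeta+o(1)$ on a germ of
$\{|y|<2c\,\ee^{2\pi x}\}$. In particular, Theorem B would be false with
half-planes in place of quadratic domains.
\end{example*}

\begin{proof}[Proof of Theorem A]
(i) Let $R>R_1+2$ be as in Lemma~\ref{lem:orbits}, and let $\zeta\in D_R^{[5]}$.
Call an integer $j$ \emph{adapted} to $\zeta$ if $-1/20<y+j<21/20$. There is
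either one such integer or two consecutive ones. For $j$ adapted,
Lemma~\ref{lem:orbits} gives $f^{\circ j}(\zeta)\in S$, and we put
\[
\varphi(\zeta):=\varphi_0(f^{\circ j}(\zeta))-\ii j .
\]
If $j$ and $j+1$ are both adapted, then $|\Im f^{\circ j}(\zeta)|<1/10$, and the
two values agree by Lemma~\ref{lem:strip}. Being adapted is an open condition on
$\zeta$, so $\varphi$ is holomorphic. Furthermore,
\[
|\varphi(\zeta)-\zeta|\leq
|\varphi_0(f^{\circ j}(\zeta))-f^{\circ j}(\zeta)|+\varepsilon(x)=o(1).
\]
Suppose that also $f(\zeta)\in D_R^{[5]}$, and choose $j$ with $0\leq y+j<1$.
Then $j-1$ is adapted to $f(\zeta)$, and so
$\varphi(f(\zeta))=\varphi_0(f^{\circ j}(\zeta))-\ii(j-1)=\varphi(\zeta)+\ii$.

(ii) The function $\ee^{-2\pi\varphi}$ is $f$-invariant and tends to $0$. Hence
$\varphi+\sigma(\ee^{-2\pi\varphi})$ is a linearization, and it determines
$\sigma$. Conversely, let $\psi$ be a linearization. For $R$ large, $\psi$ and
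$\varphi$ are defined on $\{x>R,\ |y|<4\}$, and $|\varphi-\zeta|<1/2$ and
$|\varphi'-1|<1/2$ there. So $\varphi$ is injective on this half-strip, and its
image contains $\{x>R+1,\ |y|<3\}$. On the latter set,
$v:=\psi\circ\varphi^{-1}-\id$ tends to $0$. We have $v(w+\ii)=v(w)$ for
$w=\varphi(x)$ with $x$ large, hence identically. Thus
$v(w)=\sigma(\ee^{-2\pi w})$, where $\sigma$ is holomorphic on a punctured disc
and tends to $0$ at its center. Therefore $\sigma\in q\C\{q\}$.
\end{proof}

\section{Linearization of Dulac maps}\label{sec:dulac}

\subsection{Computations with Dulac expansions}

For $\beta\neq0$ and $\mu>0$, define an operator on $\C[\zeta]$ by
\[
(\Delta_\mu Q)(\zeta):=\ee^{-\mu\beta}Q(\zeta+\beta)-Q(\zeta).
\]

\begin{lem}\label{lem:calculus}
Let $D$ be subexponential, and let $f=\zeta+\beta+g$ with $\beta\neq0$ and
$g\in\cA_\Gamma(D)$.
\begin{enumerate}[(1),font=\textup]
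\item If $v\in\cA_\Gamma(D)$ is $O(\ee^{-\nu x})$ on the real axis, then
$v=O(\ee^{-\nu'x})$ on $D$ for every $\nu'<\nu$.
\item $\cA_\Gamma(D)$ is stable under linear combinations, under products, and
under $v\mapsto\sigma(v)$ for $\sigma\in q\C\{q\}$. It contains $p\circ f$ for
every $p\in\cP_\Gamma$.
\item If $v\in\cA_\Gamma(D)$ has leading term $Q(\zeta)\ee^{-\mu\zeta}$, then for
some $\mu'>\mu$ we have, on the real axis,
\[
v(f(x))-v(x)=(\Delta_\mu Q)(x)\,\ee^{-\mu x}+O(\ee^{-\mu'x}).
\]
\item $\Delta_\mu$ is surjective. Its kernel consists of the constants if
$\ee^{\mu\beta}=1$, and is zero otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
On $D$, a polynomial is $O(\ee^{\eta x})$ for all $\eta>0$. In (1), the leading
exponent of $v$, if there is one, is at least $\nu$, and the claim follows. In
particular, each element of $\cA_\Gamma(D)$ is $O(\ee^{-\delta x})$ for
$0<\delta<\min\Gamma$. Statement (2) then follows from Taylor's formula. For
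instance,
\[
p(f(\zeta))=\sum_{k<N}\frac{p^{(k)}(\zeta+\beta)}{k!}\,g(\zeta)^k
+O(\ee^{-N\delta x}),
\]
and $p^{(k)}(\zeta+\beta)\in\cP_\Gamma$. For (3), substitute
$f(x)=x+\beta+O(\ee^{-\delta x})$ in
$v=Q\ee^{-\mu\zeta}+O(\ee^{-\mu_1x})$, where $\mu_1>\mu$. Finally, $\Delta_\mu$
preserves degrees if $\ee^{\mu\beta}\neq1$. Otherwise it kills the constants and
lowers every positive degree by exactly one. This gives (4).
\end{proof}

We will use the following consequence of (2). If $u\in\cA_\Gamma(D)$ and
$\mu\in\Gamma$, then
\begin{equation}\label{eq:exp}
\ee^{-\mu(\zeta+u)}\in\cA_\Gamma(D),\quad\text{with leading term }\ee^{-\mu\zeta}.
\end{equation}

\subsection{Partial linearizations and homological equations}

In this subsection $\beta=\ii$. We write $u=O_*(\ee^{-\nu x})$ if $u$ is
holomorphic on a monotone domain and, for each $L$, is $O(\ee^{-\nu x})$ on
$\{|y|\leq L\}$. By Cauchy's estimate, this property passes to $u'$.

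The next lemma is the source of the exponent $\omega=2\pi$. It rests on the
classical treatment of difference equations by means of a periodic Cauchy
kernel; see \cite{Norlund}.

\begin{lem}[Homological equation]\label{lem:homological}
Let $u$ be holomorphic on a monotone domain and tend to $0$ on every half-strip.
Let $m\geq0$ be an integer, let $2\pi m<\nu<2\pi(m+1)$, and suppose that
\[
h(\zeta):=u(\zeta+\ii)-u(\zeta)=O_*(\ee^{-\nu x}).
\]
Then there are $c_1,\dots,c_m\in\C$ such that
$u=\sum_{k=1}^mc_k\ee^{-2\pi k\zeta}+O_*(\ee^{-\nu x})$.
\end{lem}

\begin{proof}
The function $K(s)=(\ee^{2\pi s}-1)^{-1}$ is $\ii$-periodic. Its poles are the
points of $\ii\Z$, and they are simple with residue $1/(2\pi)$. Fix a large $R$,
and let $\zeta=x+\ii/2$ with $x>R+1$. Integrate $K(t-\zeta)u(t)$ around the
rectangle with vertices $R$, $T$, $T+\ii$, $R+\ii$, and let $T\to+\infty$. We get
\begin{equation}\label{eq:cauchy}
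\ii\,u(\zeta)=-\int_R^{\infty}K(t-\zeta)h(t)\,dt
-\int_R^{R+\ii}K(t-\zeta)u(t)\,dt .
\end{equation}
Write
\[
K(s)=-\sum_{k=0}^m\ee^{2\pi ks}+K_m(s),\qquad K_m(s):=\ee^{2\pi(m+1)s}K(s).
\]
Since $2\pi m<\nu$, each term $\ee^{2\pi ks}$ gives convergent integrals in
\eqref{eq:cauchy}, and contributes a constant multiple of $\ee^{-2\pi k\zeta}$.
The contribution of $K_m$ to the second integral is $O(\ee^{-2\pi(m+1)x})$. For
real $t$ we have $\ee^{2\pi(t-\zeta)}=-\ee^{2\pi(t-x)}$. So the contribution of
$K_m$ to the first integral is bounded by a constant times
\[
\int_R^\infty\frac{\ee^{2\pi(m+1)(t-x)}}{1+\ee^{2\pi(t-x)}}\,\ee^{-\nu t}\,dt
\leq\ee^{-\nu x}\int_{\R}\frac{\ee^{(2\pi(m+1)-\nu)s}}{1+\ee^{2\pi s}}\,ds .
\]
The last integral converges, because $0<2\pi(m+1)-\nu<2\pi$.

Hence there are constants $c_0,\dots,c_m$ such that
$v:=u-\sum_{k=0}^mc_k\ee^{-2\pi k\zeta}$ is $O(\ee^{-\nu x})$ on the line
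$y=1/2$. As $u$ tends to $0$, we have $c_0=0$. Since
$v(\zeta+\ii)-v(\zeta)=h(\zeta)$, the same estimate holds on each line
$y=n+1/2$, $n\in\Z$. On a half-strip between two such lines, $\ee^{\nu\zeta}v$ is
bounded on the boundary and is $O(\ee^{\nu x})$ inside. By the
Phragm\'en--Lindel\"of principle, it is bounded.
\end{proof}

From now on in this subsection, $D$ is subexponential and $f=\zeta+\ii+g$ with
$g\in\cA_\Gamma(D)$. Fix $0<\delta<\min\Gamma$. On $D$ we have
$g=O(\ee^{-\delta x})$ and $|\zeta|=O(\ee^{\delta x/2})$, hence
$g=O(|\zeta|^{-2})$. So Theorem A applies on a germ of $D$ and gives a
linearization $\varphi$ on $D_R^{[5]}$.

For $p\in\cP_{\Gamma_\omega}$, put
\[
u_p:=\varphi-\zeta-p,\qquad r_p:=g+p\circ f-p .
\]
Then $u_p=o(1)$, and $r_p\in\cA_{\Gamma_\omega}(D)$ by
Lemma~\ref{lem:calculus}(2). Equation \eqref{eq:abel} reads
\begin{equation}\label{eq:rp}
u_p-u_p\circ f=r_p .
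\end{equation}

\begin{lem}[Partial linearizations]\label{lem:partial}
For every $\nu\geq0$, there is $p\in\cP_{\Gamma_\omega}$ such that
$u_p=O_*(\ee^{-\nu x})$.
\end{lem}

\begin{proof}
For $\nu=0$, take $p=0$. It is enough to pass from $\nu$ to $\nu+\delta/2$.
Suppose that $u_p=O_*(\ee^{-\nu x})$. The same holds for $u_p'$, so
$u_p(f(\zeta))-u_p(\zeta+\ii)=O_*(\ee^{-(\nu+\delta)x})$. By \eqref{eq:rp}, there
is $\sum_\gamma P_\gamma\ee^{-\gamma\zeta}\in\cP_{\Gamma_\omega}$ such that
\[
u_p(\zeta+\ii)-u_p(\zeta)=\sum_\gamma P_\gamma(\zeta)\ee^{-\gamma\zeta}
+O_*(\ee^{-(\nu+\delta)x}).
\]
By Lemma~\ref{lem:calculus}(4), choose polynomials $Q_\gamma$ with
$\Delta_\gamma Q_\gamma=P_\gamma$, and put
$p_1=p+\sum_\gamma Q_\gamma\ee^{-\gamma\zeta}$. Then
\[
u_{p_1}(\zeta+\ii)-u_{p_1}(\zeta)=O_*(\ee^{-(\nu+\delta)x}).
\]
Choose $\nu'\in[\nu+\delta/2,\nu+\delta]$ outside $2\pi\Z$. By
Lemma~\ref{lem:homological}, there is a finite sum
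$p_2=\sum_{k\geq1}c_k\ee^{-2\pi k\zeta}\in\cP_{\Gamma_\omega}$ such that
$u_{p_1+p_2}=O_*(\ee^{-\nu'x})$.
\end{proof}

It remains to make the expansion uniform on the whole domain.

\begin{prop}\label{prop:uniform}
The function $\varphi-\zeta$ belongs to $\cA_{\Gamma_\omega}(D^{[7]})$.
\end{prop}

\begin{proof}
Let $\nu>2$, and let $p$ be given by Lemma~\ref{lem:partial}. By \eqref{eq:rp},
$r_p=O(\ee^{-\nu x})$ on the real axis. By Lemma~\ref{lem:calculus}(1),
$r_p=O(\ee^{-(\nu-1)x})$ on all of $D$.

Let $\zeta\in D^{[7]}$ with $x$ large, and choose $j\in\Z$ with $0\leq y+j<1$.
Then $|j|\leq H(x)+1=O(\ee^x)$. For $l$ between $0$ and $j$, we have
$\zeta+\ii l\in D^{[6]}$. So, by Lemma~\ref{lem:orbits}, the point
$\zeta_l:=f^{\circ l}(\zeta)$ lies in $D_R^{[5]}$ and $\Re\zeta_l>x-1$. Also
$|\Im\zeta_j|<2$. Summing \eqref{eq:rp} along this finite orbit gives
\[
|u_p(\zeta)|\leq|u_p(\zeta_j)|+|j|\max_l|r_p(\zeta_l)|=O(\ee^{-(\nu-2)x}).
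\]
Since $\nu$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Proof of Theorem B}

\begin{proof}[Proof of Theorem B]
\emph{The hyperbolic case.} For finitely generated $\Gamma$, this is
\cite[Theorem B]{PRRS}. We give a short version of that argument, valid for
every $\Gamma$. Replacing $f$ by $f^{-1}$ if necessary, assume $\Re(\beta)>0$,
and write $f=\zeta+\beta+g$. For $R$ large,
$\Re f(\zeta)\geq x+\Re(\beta)/2$ on $(\cR_C)_R$. This domain is $f$-invariant,
because $H(x+\Re(\beta)/2)-H(x)\to+\infty$. Hence
$\varphi:=\zeta+\sum_{n\geq0}g\circ f^{\circ n}$ converges there and is a
linearization.

Let $\nu>0$. By Lemma~\ref{lem:calculus}, we can cancel the leading term of
$r_p=g+p\circ f-p$ by adding one term to $p\in\cP_\Gamma$. After finitely many
steps, $r_p=O(\ee^{-\nu x})$ on $\cR_C$. Then
$\varphi-\zeta-p=\sum_{n\geq0}r_p\circ f^{\circ n}=O(\ee^{-\nu x})$. So $\varphi$
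is a complex Dulac germ.

\smallskip
\emph{The neutral case.} The reduction to $\beta=\ii$ preserves the class of
subexponential domains, and it multiplies the exponents and $\omega$ by
$|\beta|$. So Theorem A and Proposition~\ref{prop:uniform} give a linearization
$\varphi$ with $\varphi-\zeta\in\cA_{\Gamma_\omega}(\cR_C^{[7|\beta|]})$. By
\eqref{eq:inclusions}, it is a complex Dulac germ on $\cR_{C'}$ for every $C'>C$.

Statement (i) is Theorem A(ii). Statement (ii) follows from (i), \eqref{eq:exp}
and Lemma~\ref{lem:calculus}(2).

For (iii), note that $\bar\varphi\circ\bar f=\bar\varphi-\beta$. If
$\bar f=f^{-1}$, this gives $\bar\varphi\circ f=\bar\varphi+\beta$. Then
$(\varphi+\bar\varphi)/2$ is a real linearization. Conversely, if a linearization
$\psi$ is real, then $\psi\circ\bar f\circ f=\psi\circ f-\beta=\psi$, and so
$\bar f=f^{-1}$.
\end{proof}

\subsection{Proofs of the corollaries}\label{subsec:cor}

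\begin{proof}[Proof of Corollary~\ref{cor:conj}]
Let $f=\alpha\zeta+\beta+o(1)$. If $\alpha=1$ and $\beta\neq0$, apply Theorem B.
If $\alpha\neq1$, we may invert $f$ and conjugate it by a translation, so that
$\alpha>1$ and $\beta=0$. Then \cite[Theorem C]{Peran} provides a complex Dulac
germ $\varphi=\zeta+o(1)$ with $\varphi\circ f=\alpha\varphi$. A parabolic germ
is not conjugate to its affine part, which is the identity. Finally, conjugating
$\zeta+\beta$ in $\cD$ multiplies $\beta$ by a positive number, and every
positive number occurs.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:var}]
If $d=\alpha\zeta+\beta+o(1)$, then
$\mathrm{var}(d)=\zeta+2\pi\ii(1/\alpha-1)+o(1)$. Conversely, let
$h=\zeta+2\pi\ii t+o(1)$ be in $\cD$, with $t>-1$. The germ $\tau\circ h$ is
neutral, so it has a linearization $\varphi\in\cD$. Then $d=\varphi/(1+t)$
satisfies $d\circ\tau\circ h=\tau\circ d$, that is, $\mathrm{var}(d)=h$.
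\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pairs}]
By Theorem B, we may assume that $f_1=\zeta+\beta_1$. Let
$\omega=2\pi/|\beta_1|$ and $q=\ee^{-\omega\zeta}$. The germ $f_2$ commutes with
$f_1$ if and only if $f_2-\beta_2$ linearizes $f_1$. By Theorem B(i), this means
that $f_2=\zeta+\beta_2+\sigma(q)$ with $\sigma\in q\C\{q\}$. Thus $f_2$ is a
lift of
\[
F(q)=\ee^{-\omega\beta_2}\,q\,\ee^{-\omega\sigma(q)},
\]
which is an arbitrary holomorphic germ with multiplier
$\ee^{-\omega\beta_2}=\ee^{\mp2\pi\ii\beta_2/\beta_1}$.

The linearizations of $f_1$ are the germs $\psi=\zeta+\sigma_1(q)$ with
$\sigma_1\in q\C\{q\}$. The germ $q\,\ee^{-\omega\sigma_1(q)}$ linearizes $F$ if
and only if $\psi\circ f_2-\psi-\beta_2$ takes its values in $\beta_1\Z$. As this
function tends to $0$, this means that $\psi$ linearizes $f_2$. We conclude by
the theorem of Brjuno and Yoccoz recalled in the introduction.
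\end{proof}

\section{Exponents of the linearizations}\label{sec:exponents}

This section is devoted to Theorem C. We fix $\beta\in\ii\R\setminus\{0\}$.

\subsection{Removing the new exponents}

\begin{proof}[Proof of Theorem C, \textup{(b)} $\Rightarrow$ \textup{(a)}]
Let $f=\zeta+\beta+g$ have exponents in $\Gamma$, and let $\varphi$ be a
linearization. By Theorem B, its exponents are in $\Gamma_\omega$. Suppose that
some of them are not in $\Gamma$, and let $\mu$ be the least such exponent. Write
$\varphi=\zeta+p+v$, where $p\in\cP_\Gamma$ and $v$ has leading term
$Q\ee^{-\mu\zeta}$. The function
\[
v\circ f-v=-(g+p\circ f-p)
\]
has exponents in $\Gamma$, and $\mu\notin\Gamma$. So Lemma~\ref{lem:calculus}(3)
gives $\Delta_\mu Q=0$. Hence $\mu\in\omega\N\setminus\Gamma$ and $Q$ is
constant.

Now $\varphi-Q\ee^{-\mu\varphi}$ is again a linearization. By \eqref{eq:exp}, all
its exponents outside $\Gamma$ are larger than $\mu$. By (b), the set
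$\omega\N\setminus\Gamma$ is finite, so this procedure stops after finitely many
steps.
\end{proof}

\subsection{Germs for which the new exponents are necessary}

The idea is to compare two germs of the family \eqref{eq:family} which first
differ at the index $n$. If both had linearizations with exponents in $\Gamma$,
with common bounds, then an integral of size about $n^n$ would be at most
exponential in $n$. Choosing between two values for each coefficient is a device
familiar from Cremer's examples \cite{Cremer}. The factorial growth is analogous
to the divergence caused by Jordan blocks in several variables \cite{Yoccoz}:
here the translation by $\beta$ acts on the pair
$(\ee^{-\gamma\zeta},\zeta\ee^{-\gamma\zeta})$ by a Jordan block.

\begin{proof}[End of the proof of Theorem C]
Suppose that (b) fails, and let $\gamma\in\Gamma$. The germs $f_{\mathbf a}$ are
complex Dulac germs with exponents in $\Gamma$, and there are uncountably many of
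them. So it is enough to prove the last assertion of the theorem.

Put $\delta=\frac12\min\Gamma$ and $X(x)=x\ee^{-\gamma x}$. We consider integers
$R\geq1$ so large that $X(x)\leq\frac12\ee^{-\delta x}$ for $x\geq R$. For such
real $x$,
\[
0\leq f_{\mathbf a}(x)-x-\beta\leq\frac{X}{1-X}\leq\ee^{-\delta x}.
\]
Let $S_R=\{x>R,\ |y|<|\beta|+1\}$. Let $E_R$ be the set of those $\mathbf a$ for
which $f_{\mathbf a}$ has a linearization $\zeta+u$ with exponents in $\Gamma$,
holomorphic on $S_R$, such that
\begin{equation}\label{eq:bounds}
|u|\leq\ee^{-\delta x}\quad\text{and}\quad|u'|\leq\ee^{-\delta x}
\qquad\text{on }S_R .
\end{equation}
By analytic continuation, \eqref{eq:abel} then holds for all real $x>R$. If
$f_{\mathbf a}$ has a linearization with exponents in $\Gamma$, then
$\mathbf a\in E_R$ for $R$ large. We show that each $E_R$ is finite.

Suppose that $E_R$ is infinite. Then, for arbitrarily large $n$, it contains two
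sequences $\mathbf a$ and $\tilde{\mathbf a}$ which agree before the index $n$,
with $a_n=1$ and $\tilde a_n=0$. Let $f$ and $\tilde f$ be the corresponding
germs. Let $\varphi=\zeta+u$ and $\tilde\varphi$ be their linearizations as in
\eqref{eq:bounds}, and put $v:=\tilde\varphi-\varphi$.

\smallskip
\emph{Step 1. The homological equation for $v$.} For real $x>R$,
\begin{equation}\label{eq:v}
v(f(x))-v(x)=\tilde\varphi(f(x))-\tilde\varphi(\tilde f(x))
=x^n\ee^{-n\gamma x}B_1(x)B_2(x).
\end{equation}
Here $B_1=(f-\tilde f)/X^n$, and $B_2$ is the mean value of $\tilde\varphi'$ on
the segment $[\tilde f(x),f(x)]$. Both satisfy $|B_j(x)-1|\leq\ee^{-\delta x}$.

Suppose that $v$ has a leading term $Q\ee^{-\mu\zeta}$ with $\mu<n\gamma$. By
\eqref{eq:v} and Lemma~\ref{lem:calculus}(3),(4), $\mu\in\Gamma\cap\omega\N$ and
$Q$ is constant. By \eqref{eq:exp}, subtracting the $f$-invariant function
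$Q\ee^{-\mu\varphi}$ from $v$ cancels this term and keeps the exponents in
$\Gamma$. After finitely many such steps we obtain
\begin{equation}\label{eq:decomp}
v=\sum_{\mu\in\Gamma\cap\omega\N,\ \mu<n\gamma}c_\mu\ee^{-\mu\varphi}+v_1,
\qquad v_1=O(\ee^{-\nu x})\text{ on $S_R$, for all }\nu<n\gamma .
\end{equation}

\smallskip
\emph{Step 2. An integral identity.} The set $\{k\in\N:k\omega\in\Gamma\}$ is
stable under addition. If it contained two consecutive integers, it would contain
all large integers, and (b) would hold. So, for $n$ large, we can choose
\[
s\in\omega\N\setminus\Gamma\qquad\text{with}\qquad n\gamma-2\omega\leq s<n\gamma .
\]
For real $x>R$, integrate along the segment from $x$ to $f(x)$ and put
\[
J(x):=\int_x^{f(x)}v\,\ee^{s\varphi}\varphi'\,d\zeta .
\]
We have $\ee^{s\varphi\circ f}=\ee^{s\varphi}$ and $(\varphi'\circ f)f'=\varphi'$.
Therefore, by \eqref{eq:v},
\[
J'(x)=\big(v(f(x))-v(x)\big)\ee^{s\varphi(x)}\varphi'(x)
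=x^n\ee^{-(n\gamma-s)x}B(x),
\]
where $B:=B_1B_2\,\varphi'\,\ee^{su}$.

In \eqref{eq:decomp}, each $s-\mu$ is a \emph{nonzero} element of $\omega\Z$,
because $s\notin\Gamma$. So $\ee^{(s-\mu)\varphi}\varphi'$ has the $f$-invariant
primitive $\ee^{(s-\mu)\varphi}/(s-\mu)$, and these terms contribute nothing to
$J$. Taking $\nu\in(s,n\gamma)$ in \eqref{eq:decomp}, we see that $J(x)\to0$ as
$x\to+\infty$. With $x_0=R+1$, it follows that
\begin{equation}\label{eq:identity}
\int_{x_0}^\infty x^n\ee^{-(n\gamma-s)x}B(x)\,dx=-J(x_0).
\end{equation}

\smallskip
\emph{Step 3. Estimates.} By \eqref{eq:bounds},
\[
|J(x_0)|\leq4(|\beta|+1)\,\ee^{n\gamma(x_0+2)},\qquad
|B(x)|\leq8\,\ee^{n\gamma}\quad\text{for }x\geq x_0 .
\]
For $x\geq\sqrt n$ we have $|su(x)|\leq n\gamma\,\ee^{-\delta\sqrt n}$, and the
three other factors of $B$ are within $\ee^{-\delta\sqrt n}$ of $1$. So
$\Re B\geq1/2$ on $[\sqrt n,+\infty)$, as soon as $n$ exceeds a bound which
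depends only on $\gamma$, $\delta$ and $R$. Split the integral in
\eqref{eq:identity} at $\sqrt n$, take real parts, and bound the second piece
from below by its part over $[n,n+1]$. This gives
\[
\tfrac12\,n^n\ee^{-2\omega(n+1)}
\leq8\,\ee^{n\gamma}\,n^{(n+1)/2}+4(|\beta|+1)\,\ee^{n\gamma(x_0+2)} .
\]
This inequality is false for $n$ large. Hence each $E_R$ is finite, and their
union is countable.
\end{proof}

\end{document}
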